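\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,eucal}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Counting torsion in the cooperations of the Adams summand]
{Counting torsion in the cooperation algebra of the connective Adams summand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{connective $K$-theory, K\"unneth spectral sequence, Koszul complex}
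\subjclass[2020]{Primary 55N15; Secondary 55P43, 55N20, 18G15}
\begin{abstract}
Let $\ell$ be the connective Adams summand at an odd prime. We give a short
proof of the theorem of Baker and Richter that the $MU$-based K\"unneth spectral
sequence for $\ell_*\ell$ collapses and that $\ell_*\ell$ is, as an algebra, the
homology of a Koszul complex over $\ell_*BP$. The proof compares the orders of
two torsion groups. Kane's results on the torsion in $\ell_*\ell$, which are an
input to the original argument, come out as consequences.
\end{abstract}
\maketitle

\section*{Introduction}

This note concerns the ring $\ell_*\ell$, where $\ell$ is the Adams summand of
connective complex $K$-theory at an odd prime~$p$, with $\ell_*=\Z_{(p)}[u]$.
Following Adams' work on $ku\wedge ku$~\cite[III.16--17]{Adams}, it was studied
by Kane~\cite{Kane} and Lellmann~\cite{Lellmann} by means of Brown-Gitler
spectra. Baker and Richter~\cite{BR} used instead a K\"unneth spectral sequence
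whose $\E^2$-term is the homology of a Koszul complex $K$ over $\ell_*BP$. Their
main theorem says that this spectral sequence collapses, that there are no
non-trivial extensions, and that the product in $\ell_*\ell$ is the one coming
from~$K$. We reprove it in the form of a canonical isomorphism of filtered
$\ell_*BP$-algebras $\HH_*(K)\cong\ell_*\ell$, and we recover their description
of the torsion.

The argument in~\cite{BR} first obtains the collapse for $\ell/p$ from the
multiplicativity of the spectral sequence, which is a substantial result in its
own right (see Tilson~\cite{Tilson}). It passes to $\ell$ by a geometric
boundary theorem. It then turns to the Adams spectral sequence and quotes Kane's
theorems that the torsion in $\ell_*\ell$ is simple and is detected in mod~$p$
homology. Later calculations of cooperations, such as Culver's~\cite{Culver},
also go through the Adams spectral sequence and the structure theory of modules
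over exterior algebras.

We need none of these tools. We write the differential of $K$ as $pd_0+ud_1$,
where $d_0$ and $d_1$ are integral lifts of the Milnor operations $Q_0$ and
$Q_1$. A few lines of algebra then show that the torsion in the $\E^2$-term is
isomorphic to $Q_0Q_1H_*(\ell;\F_p)$. This is an upper bound for the size of the
torsion in $\ell_*\ell$. It is also a lower bound, because the operation
$Q_0Q_1$ factors through~$\ell$. So there is no room for differentials, and
products involving torsion can be read off in mod~$p$ homology.

The spectral sequence, the complex $K$ and the answer are those of~\cite{BR}.
The induction in Lemma~\ref{lem:kernel} is of the kind used to prove freeness
over exterior algebras, as in Adams and Margolis~\cite{AM}. The use of $Q_0Q_1$
and the first $k$-invariant to find torsion in connective $K$-theory is familiar
from work on elementary abelian groups by Bruner and Greenlees~\cite{BG} and
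Powell~\cite{Powell}. Our contribution is the integral calculation in
Proposition~\ref{prop:torsion} and the count which it makes possible.

Sections~\ref{sec:Recollections} and~\ref{sec:KunnSS} contain the standard facts
that we use. We find the torsion in the $\E^2$-term in Section~\ref{sec:Koszul}
and prove the collapse in Section~\ref{sec:Counting}. In Section~\ref{sec:Mult}
we construct the isomorphism of algebras, Theorem~\ref{thm:main}, and give
generators, relations and products for the torsion. Numbered references
to~\cite{BR} are to the arXiv version of June 2005.

\section{Recollections on $BP$ and the homology of $\ell$}
\label{sec:Recollections}

All spectra are localized at the odd prime~$p$. We put $\bar H=H\F_p$ and
$\bar\ell=\ell/p$. There are maps of ring spectra
\[
MU\lra BP\lra\ell\xrightarrow{\;\rho\;}\bar H,
\]
the first of which is a retraction, and $\ell$ is an $MU$-ring spectrum whose
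unit is the composite of the first two. We choose polynomial generators
$x_n\in MU_{2n}$ so that $x_{p^k-1}$ maps to the Hazewinkel generator
$v_k\in BP_*$ and the other $x_n$ map to zero. The map $BP_*\lra\ell_*$ sends
$v_1$ to $u$ and $v_k$ to zero for $k\geq2$. The ring $\ell_*MU$ is polynomial
over $\ell_*$ with one generator in each positive even degree. By Milnor's
criterion, the Hurewicz image of $x_n$ can be taken as the generator in degree
$2n$ unless $n+1$ is a power of~$p$. See~\cite[Part~II]{Adams} for background.

Let
\[
R=\ell_*BP=\Z_{(p)}[u,t_1,t_2,\ldots],\qquad |t_n|=2p^n-2,
\]
and let $w_n\in R$ be the image of $\eta_R(v_n)\in BP_*BP$. With $v_0=p$ and
$t_0=1$, the formula for the right unit~\cite[(4.3.1)]{Ravenel} gives
\[
\eta_R(v_n)\equiv\sum_{0\leq i\leq n}v_it_{n-i}^{p^i}
\quad\bmod{(p,v_1,v_2,\ldots)^2}.
\]
(The formula is stated there for the Araki generators. These agree with
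Hazewinkel's modulo~$p$, and hence, having positive degree, modulo
$(p,v_1,\ldots)^2$.) So for $n\geq2$ we can choose homogeneous elements
$a_n,b_n\in R$ with
\begin{equation}\label{eqn:w}
w_n=pa_n+ub_n,\qquad a_n\equiv t_n,\quad b_n\equiv t_{n-1}^p\quad\bmod{(p,u)}.
\end{equation}

The map $\rho$ identifies $\bar H_*\ell$ with the subalgebra
\begin{equation}\label{eqn:Hl}
\bar H_*\ell=\F_p[\zeta_n:n\geq1]\otimes\Lambda(\bar\tau_n:n\geq2)
\end{equation}
of the dual Steenrod algebra, where $\zeta_n$ and $\bar\tau_n$ are the
conjugates of Milnor's generators, of degrees $2p^n-2$ and $2p^n-1$;
see~\cite{Milnor} and~\cite[III.16]{Adams}. The Milnor operations
$Q_i\colon\bar H\lra\Sigma^{2p^i-1}\bar H$ act on it as derivations. With a
suitable choice of sign for each $Q_i$,
\begin{equation}\label{eqn:Q}
Q_i\zeta_n=0,\qquad Q_i\bar\tau_n=\zeta_{n-i}^{p^i},
\end{equation}
where $\zeta_0=1$ and $\zeta_j=0$ for $j<0$. Applying $\rho$ to the left factor
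of $\ell\wedge\ell$ gives a ring homomorphism
$\rho_*\colon\ell_*\ell\lra\bar H_*\ell$. Its composite with $R\lra\ell_*\ell$
sends $p$ and $u$ to zero and $t_n$ to $\zeta_n$.

\section{The K\"unneth spectral sequence}\label{sec:KunnSS}

For any spectrum $E$ we have $E\wedge\ell\simeq(E\wedge MU)\wedge_{MU}\ell$,
so~\cite[IV.4.1]{EKMM} provides a strongly convergent spectral sequence
\begin{equation}\label{eqn:KSS}
\E^2_{s,t}(E)=\Tor^{MU_*}_{s,t}(E_*MU,\ell_*)\Longrightarrow E_{s+t}\ell,
\end{equation}
natural in $E$, in which $d^r$ lowers $s$ by $r$. We write
$0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ for the filtration of the
abutment. Consider the Koszul complex
\[
K=\Lambda_R(\epsilon_n:n\geq2),\qquad d\epsilon_n=w_n,
\]
where $\epsilon_n$ has exterior degree $1$ and internal degree $2p^n-2$. The
subscripts in $K_s$ and $\HH_s(K)$ denote exterior degree. The following
identification is taken from~\cite[\S2]{BR}.

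\begin{lem}\label{lem:E2}
We have $\E^2(\ell)\cong\HH_*(K)$ as bigraded algebras, and
$\E^2(\bar\ell)\cong\HH_*(K/p)$.
\end{lem}
\begin{proof}
As $\ell_*=MU_*/(x_n:n\neq p-1)$, the algebra $\E^2(\ell)$ is the homology of
the Koszul complex of these $x_n$ over $\ell_*MU$. Those for which $n+1$ is not
a power of $p$ belong to a set of polynomial generators of $\ell_*MU$, so they
form a regular sequence. The quotient by them surjects onto $R$ and is
$\Z_{(p)}$-free of the same finite rank in each degree, so it is $R$. Dividing
out these elements and their exterior generators is therefore a multiplicative
quasi-isomorphism onto $K$. Both complexes are $\Z_{(p)}$-free, so it remains a
quasi-isomorphism modulo~$p$.
\end{proof}

The edge homomorphism
\[
e\colon\HH_0(K)=R/(w_n:n\geq2)\lra\ell_*\ell
\]
is the ring homomorphism induced by $BP\lra\ell$, and its image is $F_0$.

By~\eqref{eqn:w} and for degree reasons, $w_n$ is the sum of a non-zero scalar
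multiple of $t_n$ and a polynomial in $u,t_1,\ldots,t_{n-1}$. Hence
$u,t_1,w_2,w_3,\ldots$ are polynomial generators of $\Q\otimes R$, and
\begin{equation}\label{eqn:rational}
\Q\otimes\HH_0(K)=\Q[u,t_1],\qquad\Q\otimes\HH_s(K)=0\quad(s>0).
\end{equation}

\section{Torsion in the Koszul homology}\label{sec:Koszul}

Define $R$-linear graded derivations of $K$ by $d_0\epsilon_n=a_n$ and
$d_1\epsilon_n=b_n$. Then
\[
d=pd_0+ud_1,\qquad d_0^2=d_1^2=d_0d_1+d_1d_0=0.
\]
The derivation $d_0$ preserves internal degree, while $d_1$ lowers it by $2p-2$.
Put $\bar K=K/(p,u)$. By \eqref{eqn:w}--\eqref{eqn:Q}, sending $t_n$ to
$\zeta_n$ and $\epsilon_n$ to $\bar\tau_n$ identifies the $R$-algebra $\bar K$
with $\bar H_*\ell$, and identifies $d_0,d_1$ with $Q_0,Q_1$. We set
\[
V=d_0d_1\bar K=Q_0Q_1\bar H_*\ell.
\]
Since $d$ vanishes on $\bar K$, reduction of cycles defines a homomorphism of
$R$-algebras
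\[
\kappa\colon\HH_*(K)\lra\bar K=\bar H_*\ell,
\]
which agrees with $\rho_*e$ on $\HH_0(K)$.

The three complexes
\begin{equation}\label{eqn:exact}
(\bar K,d_0),\qquad(\bar K,d_1),\qquad(K/p,d_1)
\end{equation}
are exact in positive exterior degrees. Indeed, the first two are the Koszul
complexes of the regular sequences $t_2,t_3,\ldots$ and $t_1^p,t_2^p,\ldots$ in
$\F_p[t_1,t_2,\ldots]$. The exact sequence
$0\to K/p\xrightarrow{u}K/p\to\bar K\to0$ then shows that $u$ acts surjectively
on $\HH_s(K/p,d_1)$ for $s>0$, and this group is bounded below in internal
degree, so it is zero.

\begin{lem}\label{lem:kernel}
If $x\in\bar K_s$ with $s\geq2$ and $d_0d_1x=0$, then
$x\in d_0\bar K_{s+1}+d_1\bar K_{s+1}$.
\end{lem}
\begin{proof}
We may take $x$ to be homogeneous and use induction on its internal degree,
there being nothing to prove in negative degrees. As $d_1x$ is a $d_0$-cycle of
positive exterior degree, $d_1x=d_0y$ for some $y\in\bar K_s$ of smaller
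internal degree than $x$. Now $d_0d_1y=-d_1^2x=0$, so $y=d_0y'+d_1y''$ by
induction. Then
\[
d_1(x+d_0y'')=d_0y-d_0d_1y''=0,
\]
and so $x+d_0y''\in d_1\bar K_{s+1}$.
\end{proof}

\begin{prop}\label{prop:torsion}
The torsion subgroup of\/ $\HH_*(K)$ consists of the classes $[d_0d_1x]$ with
$x\in K$, and $\kappa$ maps it isomorphically onto $V$.
\end{prop}
\begin{proof}
The elements $d_0d_1x$ are $d$-cycles; let $W$ be the group of their classes.
The identities
\begin{equation}\label{eqn:killed}
p\,d_0d_1x=d(d_1x),\qquad u\,d_0d_1x=-d(d_0x)
\end{equation}
show that $pW=uW=0$. Hence $x\mapsto[d_0d_1x]$ induces a surjection
\[
\bigoplus_{s\geq2}\bar K_s/(d_0\bar K_{s+1}+d_1\bar K_{s+1})\lra W.
\]
Its composite with $\kappa\colon W\lra V$ is bijective by
Lemma~\ref{lem:kernel}. So $\kappa\colon W\lra V$ is bijective.

Suppose that $p[z]=0$ in $\HH_s(K)$, where $s\geq0$, and write $pz=dy$ with
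$y\in K_{s+1}$. In $K/p$ we have $ud_1y=0$, and therefore $d_1y=0$. By exactness
of the third complex in~\eqref{eqn:exact}, $y=d_1x+py'$ for some $x,y'\in K$.
Applying $d$ and cancelling $p$ gives
\[
z=d_0d_1x+dy'.
\]
Thus every class killed by $p$ lies in $W$. Finally, if $p^2c=0$, then $pc\in W$
and $\kappa(pc)=0$, so $pc=0$. Hence $W$ contains all the torsion.
\end{proof}

\begin{rem}
By~\eqref{eqn:killed}, $[d_0d_1x]$ is the image of $[d_1x]\in\HH_*(K/p)$ under
the connecting homomorphism. The classes $\Delta_u(i_1,\ldots,i_m)$
of~\cite{BR} are $-[d_1(\epsilon_{i_1}\cdots\epsilon_{i_m})]$, so their images
generate the torsion of $\E^2(\ell)$ over $R$, as in~\cite[\S6]{BR}.
\end{rem}

\section{Counting the torsion in $\ell_*\ell$}\label{sec:Counting}

Let $T\subseteq\ell_*\ell$ be the ideal of elements killed by a power of $p$. We
write $T_n$ and $V_n$ for the parts of $T$ and $V$ of total degree~$n$.

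\begin{lem}\label{lem:lift}
We have $V\subseteq\rho_*T$.
\end{lem}
\begin{proof}
Consider the cofibre sequences
\[
\Sigma^{2p-2}\ell\xrightarrow{u}\ell\lra H\Z_{(p)}
\xrightarrow{\gamma}\Sigma^{2p-1}\ell,
\qquad
H\Z_{(p)}\xrightarrow{p}H\Z_{(p)}\xrightarrow{\pi}\bar H
\xrightarrow{\beta}\Sigma H\Z_{(p)}.
\]
By~\eqref{eqn:Hl}, $\bar H^{2p-1}\ell=0$, so $Q_1\pi$ factors through $\gamma$.
As $\bar H^0\ell$ is generated by $\rho$, this means that
$Q_1\pi=c\rho\gamma$ for an integer $c$. Since $Q_0=\pm\pi\beta$, we get
$Q_1Q_0=\pm\rho\circ(c\gamma\beta)$. The map $c\gamma\beta$ induces a
homomorphism $\bar H_{*+2p}\ell\lra\ell_*\ell$, whose image is killed by $p$ and
so lies in $T$.
\end{proof}

\begin{thm}\label{thm:collapse}
The spectral sequence $\E^r(\ell)$ collapses at $\E^2$. Moreover, $\rho_*$ maps
$T$ isomorphically onto $V$, and $\ell_*\ell=F_0+T$.
\end{thm}
\begin{proof}
In each total degree $n$, the page $\E^r(\ell)$ is a finitely generated
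$\Z_{(p)}$-module. Let $N^r_n$ be the order of its torsion subgroup.
By~\eqref{eqn:rational}, the groups $\E^r_{s,t}$ with $s>0$ are finite. In
passing to the next page, these are replaced by subquotients, and each
$\E^r_{0,t}$ is divided by a finite subgroup. So $N^{r+1}_n\leq N^r_n$, and the
inequality is strict if $d^r$ is non-zero on total degree~$n$. Using
Lemma~\ref{lem:lift} at the left and Proposition~\ref{prop:torsion} at the
right, we obtain
\[
|V_n|\leq|T_n|\leq|T_n\cap F_0|\cdot|\ell_n\ell/F_0\ell_n\ell|
=N^\infty_n\leq N^2_n=|V_n|.
\]
All three inequalities are therefore equalities. The first, together with
Lemma~\ref{lem:lift}, shows that $\rho_*$ maps $T_n$ bijectively to $V_n$. The
second shows that $T_n$ surjects onto $\ell_n\ell/F_0\ell_n\ell$. The third
shows that all differentials vanish.
\end{proof}

In particular we recover Kane's theorem~\cite[proposition~9.1]{Kane} that the
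torsion is simple, and also~\cite[corollary~5.3]{BR}.

\begin{cor}\label{cor:simple}
We have $pT=uT=0$, and $T$ is also the ideal of elements killed by a power
of~$u$.
\end{cor}
\begin{proof}
The map $\rho_*$ kills $pT$ and $uT$ and is injective on $T$. The quotient
$\ell_*\ell/T$ embeds in $\Q\otimes\ell_*\ell=\Q[u,t_1]$, which has no
$u$-torsion.
\end{proof}

\section{The algebra structure of $\ell_*\ell$}\label{sec:Mult}

To keep track of filtrations we use the following observation about the
case $E=\bar H$ of~\eqref{eqn:KSS}.

\begin{lem}\label{lem:filtration}
We have $F_s\bar H_*\ell\subseteq\bigoplus_{j\leq s}\bar K_j$.
\end{lem}
\begin{proof}
Each $Q_i$ has odd degree, so it vanishes on $\bar H_*MU$, and hence on
$\E^2(\bar H)$ and $\E^\infty(\bar H)$. Thus it lowers filtration, and every
product of $s+1$ Milnor operations kills $F_s\bar H_*\ell$.

On the other hand, let $0\neq y\in\bar K_j$ with $j>0$, and let $m$ be the
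largest index for which $\bar\tau_m$ occurs in $y$. Write $y=\bar\tau_my'+y''$,
where $y'$ and $y''$ do not involve $\bar\tau_m$. Then $Q_my=y'\neq0$
by~\eqref{eqn:Q}. Each $Q_i$ lowers exterior degree by exactly one, so by
iteration an element with a non-zero component in exterior degree greater than
$s$ survives some product of $s+1$ Milnor operations.
\end{proof}

\begin{thm}\label{thm:main}
There is a unique isomorphism of graded $\ell_*BP$-algebras
\[
\Phi\colon\Tor^{MU_*}_{*,*}(\ell_*MU,\ell_*)=\HH_*(K)
\xrightarrow{\;\cong\;}\ell_*\ell
\]
with $\rho_*\Phi=\kappa$. It carries $\bigoplus_{j\leq s}\HH_j(K)$ onto $F_s$
for each $s$. In particular, the K\"unneth filtration of $\ell_*\ell$ has no
non-trivial extensions, additive or multiplicative.
\end{thm}
\begin{proof}
On $\HH_0(K)$ we must take $\Phi=e$. For $s>0$ the group $\HH_s(K)$ is torsion,
so on it we must take $\Phi=(\rho_*|_T)^{-1}\kappa$, which is defined by
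Proposition~\ref{prop:torsion} and Theorem~\ref{thm:collapse}. This gives an
additive map with $\rho_*\Phi=\kappa$. By the same two results, it maps the
whole torsion subgroup of $\HH_*(K)$ bijectively to $T$.

The difference $\Phi(xy)-\Phi(x)\Phi(y)$ is zero for $x,y\in\HH_0(K)$. If $x$ or
$y$ has positive exterior degree, the difference lies in $T$ and is killed by
$\rho_*$, so it is again zero. Thus $\Phi$ is a homomorphism of $R$-algebras.
It is surjective because its image contains $F_0+T$. If $\Phi(x)=0$, then
$px\in\HH_0(K)$ and $e(px)=0$. The collapse makes $e$ injective, so $x$ is
torsion, and hence zero.

Now let $s\geq0$ and suppose that $\Phi(x)\in F_s$. By naturality,
$\kappa(x)=\rho_*\Phi(x)$ lies in $F_s\bar H_*\ell$. The map $\kappa$ preserves
exterior degree and is injective in positive exterior degrees, so
Lemma~\ref{lem:filtration} gives $x\in\bigoplus_{j\leq s}\HH_j(K)$. Therefore
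$F_s\subseteq\Phi(\bigoplus_{j\leq s}\HH_j(K))$. In degree~$n$, both subgroups
have the finite index $\prod_{j>s}|\E^2_{j,n-j}(\ell)|$ in $\ell_n\ell$, so they
are equal.
\end{proof}

\begin{cor}\label{cor:modp}
The spectral sequence $\E^r(\bar\ell)$ also collapses at $\E^2$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main} and the long exact sequences for multiplication
by~$p$, the groups $\HH_*(K/p)$ and $\bar\ell_*\ell$ have the same finite order
in each total degree.
\end{proof}

\begin{rem}
We have not used the multiplicativity of the spectral sequence~\cite{Tilson}.
If one grants it, then $\gr\Phi$ is an automorphism of the algebra
$\E^2=\E^\infty$, and $\Phi\circ(\gr\Phi)^{-1}$ is an algebra isomorphism which
sends each class to an element that it detects.
\end{rem}

We finish by writing out the products. For a sequence $I=(i_1,\ldots,i_m)$ of
$m\geq2$ integers, each at least~$2$, put
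\[
\Gamma(I)=\Phi[d_0d_1(\epsilon_{i_1}\cdots\epsilon_{i_m})]\in T\cap F_{m-2}.
\]
This is alternating in the indices, and it is the unique torsion element with
$\rho_*\Gamma(I)=Q_0Q_1(\bar\tau_{i_1}\cdots\bar\tau_{i_m})$. Let $I_k$ denote
$I$ with its $k$-th term omitted, and let $I_{jk}$ denote $I$ with its $j$-th
and $k$-th terms omitted.

\begin{cor}\label{cor:products}
As a module over $R/(p,u)=\F_p[t_1,t_2,\ldots]$, the ideal $T$ is generated by
the alternating symbols $\Gamma(I)$, subject only to the relations
\[
\sum_{k=1}^m(-1)^kt_{i_k}\Gamma(I_k)=0,\qquad
\sum_{k=1}^m(-1)^kt_{i_k-1}^p\Gamma(I_k)=0\qquad(m\geq3).
\]
Their products are given by
\[
\Gamma(I)\Gamma(J)=\sum_{1\leq j<k\leq m}(-1)^{j+k}
\bigl(t_{i_j}t_{i_k-1}^p-t_{i_k}t_{i_j-1}^p\bigr)\,\Gamma(I_{jk},J).
\]
\end{cor}
\begin{proof}
Since $T\cong V$, the presentation is a restatement of Lemma~\ref{lem:kernel}.
The element
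\[
z=d_0d_1(\epsilon_{i_1}\cdots\epsilon_{i_m})
=\sum_{j<k}(-1)^{j+k}(a_{i_j}b_{i_k}-a_{i_k}b_{i_j})\,
\epsilon_{i_1}\cdots\widehat{\epsilon}_{i_j}\cdots
\widehat{\epsilon}_{i_k}\cdots\epsilon_{i_m}
\]
is killed by the derivations $d_0$ and $d_1$, so $z\cdot d_0d_1y=d_0d_1(zy)$ for
all $y\in K$. Take $y$ to be the exterior monomial indexed by $J$, apply $\Phi$,
and reduce the coefficients modulo $(p,u)$.
\end{proof}

\begin{rem}
Thus $\rho_*T$ is spanned over $\F_p[\zeta_n:n\geq1]$ by the elements
$Q_0Q_1(\bar\tau_{i_1}\cdots\bar\tau_{i_m})$. This is~\cite[theorem~7.1]{BR},
except that the element $1$ has to be dropped from the spanning set given there,
since $\ell_0\ell=\Z_{(p)}$ has no torsion.
\end{rem}

\subsection*{Summary}
The K\"unneth spectral sequences for $\ell_*\ell$ and $\bar\ell_*\ell$ collapse,
and $\ell_*\ell\cong\HH_*(K)$ as filtered algebras. Products can be computed as
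follows.
\begin{itemize}
\item
The zero line is the subring $\ell_*BP/(w_n:n\geq2)$. It surjects onto the
torsion-free quotient of $\ell_*\ell$, and its own torsion is generated by the
minors $\Gamma(i,j)=a_jb_i-a_ib_j$. Recursive formul\ae{} for the $w_n$, which
do not involve the spectral sequence, can be found in~\cite[\S8]{BR}.
\item
The summand $\Phi(\HH_s(K))$ with $s>0$ is generated by the $\Gamma(I)$ with $I$
of length $s+2$. Corollary~\ref{cor:products} gives all the relations among
these elements, the action of the zero line on them, and their products.
\item
Rationalization and $\rho_*$ together embed $\ell_*\ell$ as a subring of
$\Q[u,t_1]\times\bar H_*\ell$. So an identity holds in $\ell_*\ell$ as soon as
it holds rationally and in mod~$p$ homology.
\end{itemize}

\end{document}
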